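\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Oe}{\mathcal O_E}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ta}{{}^{\tau}}
\newcommand{\Cht}{\on{Cht}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Hk}{\on{Hk}}
\newcommand{\pr}{\on{pr}}
\newcommand{\Ker}{\on{Ker}}

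\begin{document}

\title[Finiteness of the integral cohomology of shtukas]{A short proof of the finiteness theorems for the integral cohomology of stacks of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Xue proved that the cohomology of stacks of shtukas with $\ell$-adic integral coefficients is of finite type over a local Hecke algebra, and that its cuspidal part is of finite type over the ring of coefficients. We give a shorter proof of both theorems. Between deep Harder--Narasimhan strata, a suitable Hecke correspondence is the graph of a finite \'etale covering whose degree is prime to $\ell$. This implies the first theorem, with no use of constant term morphisms. It also implies an Artin--Rees property, from which we deduce the second theorem with no induction on the rank.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a curve $X$ over $\Fq$ which is smooth, projective and geometrically connected, a finite subscheme $N\subset X$, and a split connected reductive group $G$ over $\Fq$. Fix a prime $\ell\nmid q$ and a finite extension $E$ of $\Q_\ell(\sqrt q)$, with ring of integers $\Oe$. Let $I$ be a finite set, and let $W$ be a representation of $\wh G^I$ on an $\Oe$-module of finite type, where $\wh G$ is the dual group.

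The stack of $G$-shtukas of \cite{var} and \cite{laf} lies over $(X\sm N)^I$ and carries a sheaf attached to $W$. Fix $j\in\Z$ and a geometric point $\ov x=(x_i)_{i\in I}$ of $(X\sm N)^I$. We write $H_G$ for the degree $j$ cohomology with compact support of the fiber at $\ov x$ (see \ref{def-Y}). In the notation of \cite{integral}, this is the stalk of $\mc H^{j,\,\Oe}_{G,N,I,W}$ at $\ov x$. It is the inductive limit of the cohomology groups $H_G^{\le\mu}$ of the Harder--Narasimhan truncations, which are of finite type over $\Oe$.

We call $\ov x$ \emph{admissible} if $x_i\neq\on{Frob}^n(x_{i'})$ for all $i,i'\in I$ and all $n\geq1$. In that case no $x_i$ lies over a closed point of $X$, and the constant term morphisms are defined. Their common kernel is the cuspidal cohomology $H_G^{\on{cusp}}$. We reprove the two main theorems of \cite{integral} (Theorems 0.0.3 and 0.0.1 there).

\begin{thm}[Section \ref{sec-hecke}]\label{thm-hecke}
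Let $u$ be a place of $X\sm N$ such that no $x_i$ lies over $u$. Then $H_G$ is of finite type over the Hecke algebra $C_c(G(\mc O_u)\backslash G(F_u)/G(\mc O_u),\Oe)$. In particular, for admissible $\ov x$ this holds at every place of $X\sm N$.
\end{thm}

\begin{thm}[Section \ref{sec-cusp}]\label{thm-cusp}
If $\ov x$ is admissible, then $H_G^{\on{cusp}}$ is of finite type over $\Oe$.
\end{thm}

For automorphic forms, Theorem \ref{thm-cusp} goes back to Harder \cite{har74}. With rational coefficients, Theorem \ref{thm-hecke} was proved for $PGL_2$-shtukas by Yun and Zhang \cite[Section 7]{yz}, and both theorems were proved in general by Xue \cite{cusp,filt}. The proof in \cite{integral} adapts these last two papers. It starts from the constant term morphisms and the contractibility of deep horospheres. It then proves three statements by a simultaneous induction on the semisimple rank, which give Theorem \ref{thm-cusp}. To reach Theorem \ref{thm-hecke}, it also shows that constant terms commute with Hecke operators, and identifies the Hecke action on their target with the one given by the Satake transform.

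We go in the opposite order. The idea can be seen on a very unstable vector bundle of rank $2$. Among its elementary modifications at a rational place, exactly one is more unstable, and the other $q$ are less unstable. So the leading term of the Hecke operator is the trace along a covering of degree $q$. Since $q$ is invertible in $\Oe$, this trace is surjective, whatever the cohomology of the strata may be.

In Section \ref{sec-HN} we collect what we need about unstable bundles. In Section \ref{sec-hecke} we make the above count for shtukas. We deduce that the Rees module $\bigoplus_\mu H_G^{\le\mu}$ is of finite type over a polynomial ring (Proposition \ref{prop-rees}). This gives Theorem \ref{thm-hecke} using none of the ingredients of \cite{integral} listed above. It also shows that a class of $H_G^{\le\mu}$ which vanishes in $H_G$ vanishes after a \emph{bounded} increase of $\mu$ (Corollary \ref{cor-AR}).

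In Section \ref{sec-cusp} we apply this bound to the maximal Levi subgroups. A cuspidal class in a large truncation can then be moved to another one, which is boundedly larger in some directions and much smaller in the remaining direction. This replaces the induction on the rank. From \cite{cusp,filt,integral} we take only the constructions needed to state the theorems.

Several ingredients come from earlier work, although we prove them here. Lemma \ref{lem-gap} is classical reduction theory, after Harder \cite{har69}. The reducibility of deep shtukas is due to Varshavsky \cite[Theorem 2.25]{var}. The operators $T_\alpha$, and the idea of looking at their leading terms, are in \cite{filt}. Proposition \ref{prop-slab} is a variant of the contractibility theorem of \cite[Section 4]{cusp}; the mechanism is the same, but we only compute geometric fibers. Finally, Proposition \ref{prop-key} is analogous to the description of the operator $U_p$ by the canonical subgroup \cite{katz}.

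\subsection*{Notations and conventions}

\sssec{}
Fix a split maximal torus and a Borel subgroup $B$ containing it, with unipotent radical $U_B$. Parabolic subgroups always contain $B$. Let $\Gamma_G$ be the set of simple roots and $\fa$ the space of rational coweights of $G^{\on{ad}}$. A coweight of $G$ and its image in $\fa$ are denoted by the same letter. For $\mu\in\fa$ we write
\[
\mu=\sum_{\alpha\in\Gamma_G}d_\alpha(\mu)\,\check\alpha,\qquad |\mu|=\sum_{\alpha\in\Gamma_G} d_\alpha(\mu).
\]
We write $\mu\le\mu'$ if $d_\alpha(\mu)\le d_\alpha(\mu')$ for all $\alpha$. Dominant elements are $\geq0$. Let $\check\rho\in\fa$ be defined by $\langle\check\rho,\alpha\rangle=1$ for all $\alpha\in\Gamma_G$.

\sssec{}
For $\alpha\in\Gamma_G$, let $P_\alpha=M_\alpha U_\alpha$ be the maximal parabolic subgroup whose Levi subgroup has simple roots $\Gamma_G\sm\{\alpha\}$. The sum $\chi_\alpha$ of the roots of $U_\alpha$ is a character of $P_\alpha$, and $\langle\mu,\chi_\alpha\rangle=n_\alpha d_\alpha(\mu)$ for some $n_\alpha>0$.

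\sssec{}
We say that a statement holds for \emph{$\alpha$-deep} $\mu$ if it holds whenever $\langle\mu,\alpha\rangle$ exceeds some constant. The constant may depend on the data fixed beforehand, but not on the bundle or shtuka under consideration.

\sssec{}\label{sheaves}
We use the six operations of \cite{lo}. They do not distinguish a stack from its reduction. On a stack of finite type over an algebraically closed field, each group $H^j_c$ of a bounded constructible complex is of finite type over $\Oe$. We use two standard facts about a representable morphism $f$, for $H^j_c$ with coefficients in a complex on the target and in its pullback.
\begin{itemize}
\item[(a)] If $f$ is proper and each geometric fiber has exactly one point, then $f^*$ is an isomorphism.
\item[(b)] If $f$ is finite \'etale of degree $n$, then $\on{Tr}_f\circ f^*=n$.
\end{itemize}

\section{Canonical reductions of deep bundles}\label{sec-HN}

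In this section, bundles are on $X_k$, where $k$ is an algebraically closed field containing $\Fq$. No constant depends on $k$. We show that a bounded modification preserves the canonical $P_\alpha$-reduction of a deep bundle.

\subsection{Reminder of Harder--Narasimhan theory}

\sssec{}\label{HN}
Let $\mc Q$ be a reduction of a $G$-bundle $\mc G$ to a parabolic subgroup $Q$ with Levi subgroup $L$. Its \emph{slope} is the element of $\fa$ which is orthogonal to the roots of $L$, and whose pairing with each character $\chi$ of $Q/Z_G$ is $\deg\chi(\mc Q)$. Every $G$-bundle has a $B$-reduction \cite{ds}. We recall the following from \cite{beh}, \cite[Theorem 2.3.3]{sch} and \cite[Section 7]{dg}.
\begin{itemize}
\item[(a)] There is a unique parabolic reduction whose Levi bundle is semistable and whose slope is positive on the simple roots outside $L$. It is called \emph{canonical}. Its slope $\mu(\mc G)$ is dominant.
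\item[(b)] Every parabolic reduction has slope $\le\mu(\mc G)$. If $\mu$ is dominant and all $B$-reductions have slope $\le\mu$, then $\mu(\mc G)\le\mu$.
\item[(c)] For dominant $\mu$, the condition $\mu(\mc G)\le\mu$ is open in families.
\end{itemize}
Fix an integer $r\geq1$ such that $\Lambda:=\bigoplus_\alpha\frac1r\Z\check\alpha$ contains all slopes and all coweights of $G$.

\sssec{}\label{levi}
Let $\mc P$ be a $P_\alpha$-reduction of $\mc G$, with Levi bundle $\mc M$. Put $\deg\mc P=\deg\mc M=\frac1{n_\alpha}\deg\chi_\alpha(\mc P)$. Parabolic reductions of $\mc M$ are the same as parabolic reductions of $\mc G$ inside $\mc P$. So the canonical reduction of $\mc M$ has a slope $\mu(\mc M)\in\fa$, and
\[
\mu(\mc M)\le\mu(\mc G),\qquad d_\alpha(\mu(\mc M))=\deg\mc P.
\]
If $\langle\mu(\mc G),\alpha\rangle>0$, the canonical reduction of $\mc G$ induces a $P_\alpha$-reduction, which we also call canonical. By \ref{HN}(a), $\mc P$ is canonical if and only if $\langle\mu(\mc M),\alpha\rangle>0$. In this case $\mu(\mc M)=\mu(\mc G)$.

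\subsection{Modifications of deep bundles}

\begin{lem}\label{lem-gap}
\textup{(a)} There is a constant $c$ such that every $G$-bundle $\mc G$ has a $B$-reduction whose slope $\beta$ satisfies $\beta\le\mu(\mc G)\le\beta+c\check\rho$.

\textup{(b)} Fix $s\geq0$. If $\mu(\mc G)$ is $\alpha$-deep, then the canonical $P_\alpha$-reduction is the only one of degree $\geq d_\alpha(\mu(\mc G))-s$.
\end{lem}

\begin{proof}
Choose a $B$-reduction $\mc B$ whose slope $\beta$ has $|\beta|$ maximal. We claim that $\langle\beta,\alpha\rangle\geq-2g_X$ for all $\alpha\in\Gamma_G$, where $g_X$ is the genus. Extend $\mc B$ to the parabolic subgroup whose Levi subgroup has the single simple root $\alpha$. The $B$-reductions of this extension are the sections of a $\mathbb P^1$-bundle, that is, the line subbundles $\mc L$ of a vector bundle $\mc E$ of rank $2$. Their slopes $\beta'$ lie in $\beta+\Q\check\alpha$ and satisfy $\langle\beta',\alpha\rangle=2\deg\mc L-\deg\mc E$. By Riemann--Roch this number is $\geq-2g_X$ for some $\mc L$. The claim follows from the maximality of $|\beta|$.

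Let $V$ be the irreducible representation of $G_k$ of highest weight $\chi_\alpha$. The stabilizer in $G(k)$ of its highest weight line is $P_\alpha(k)$. Each of its other weights is obtained from $\chi_\alpha-\alpha$ by subtracting simple roots. A $P_\alpha$-reduction $\mc P$ defines a line subbundle of $V_{\mc G}$ of degree $n_\alpha\deg\mc P$, and is determined by it. The reduction $\mc B$ filters $V_{\mc G}$ with line bundles as graded pieces, of degrees $\langle\beta,\gamma\rangle$ for the weights $\gamma$ of $V$. If $\mc P$ is not induced by $\mc B$, its line subbundle maps nontrivially to a piece with $\gamma\neq\chi_\alpha$. By the claim, we then have
\begin{equation}\label{eq-gap}
n_\alpha\deg\mc P\le n_\alpha d_\alpha(\beta)-\langle\beta,\alpha\rangle+c_1,
\end{equation}
where $c_1$ depends only on $G$ and $g_X$.

In particular, $\deg\mc P-d_\alpha(\beta)$ is bounded above, for all $\alpha$ and all $\mc P$. Hence all $B$-reductions have slope $\le\beta+c\check\rho$, for some constant $c\geq2g_X$. Since $\beta+c\check\rho$ is dominant, (a) follows from \ref{HN}(b).

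By (a), we may replace $\beta$ by $\mu(\mc G)$ in (\ref{eq-gap}) after increasing $c_1$. So if $\mu(\mc G)$ is $\alpha$-deep, at most one $P_\alpha$-reduction has degree $\geq d_\alpha(\mu(\mc G))-s$. The canonical one has degree $d_\alpha(\mu(\mc G))$. This proves (b).
\end{proof}

\sssec{}\label{cartan}
Let $\mc K$ be a complete discretely valued field containing $\Fq$, with ring of integers $\mc O$ and uniformizer $t$. For a dominant coweight $\lambda$ and any coweight $\kappa$ of $G$, consider
\[
U_B(\mc K)\,\kappa(t)^{-1}G(\mc O)\ \cap\ G(\mc O)\,\lambda(t)^{-1}G(\mc O).
\]
By \cite[Proposition 4.4.4]{bt}, this set is empty unless $\kappa$ is in the convex hull of the Weyl orbit of $\lambda$. For $\kappa=\lambda$ it is equal to $\lambda(t)^{-1}G(\mc O)$.

\sssec{}
A \emph{modification} $\mc G\dashrightarrow\mc G'$ is an isomorphism over a dense open subset of $X_k$. It identifies the parabolic reductions of the two bundles. Trivialize $\mc G$ on the formal disc at a point. Then $\mc G'$ is given there by a coset $gG(\mc O)$, the lattice attached to a representation $V$ being $gV(\mc O)$. The \emph{relative position} at this point is the dominant $\lambda$ with $g\in G(\mc O)\lambda(t)^{-1}G(\mc O)$. The \emph{size} of the modification is the sum of its relative positions at all points.

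\begin{lem}\label{lem-modif}
Fix a dominant coweight $\lambda$, and let $\mc G\dashrightarrow\mc G'$ be a modification of size $\lambda$.

\textup{(a)} We have $\mu(\mc G')\le\mu(\mc G)+\lambda$, and $\mu(\mc G')-\mu(\mc G)$ is bounded in terms of $\lambda$.

\textup{(b)} If $\mu(\mc G)$ or $\mu(\mc G')$ is $\alpha$-deep, the modification identifies the canonical $P_\alpha$-reductions of $\mc G$ and $\mc G'$.
\end{lem}

\begin{proof}
Take a $B$-reduction of $\mc G$ and use local trivializations compatible with it. A point where $g\in U_B(\mc K)\kappa(t)^{-1}G(\mc O)$ adds $\kappa$ to its slope. By \ref{cartan}, the total change of slope is $\le\lambda$ and is bounded in terms of $\lambda$. The inequality in (a) now follows from \ref{HN}(b). Applying it to the inverse modification as well gives the boundedness.

Every $P_\alpha$-reduction contains a $B$-reduction, so its degree also changes by a bounded amount. Thus the canonical $P_\alpha$-reduction of $\mc G$ gives a reduction of $\mc G'$ of degree $\geq d_\alpha(\mu(\mc G'))-s$, where $s$ depends only on $\lambda$. Lemma \ref{lem-gap}(b) gives (b).
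\end{proof}

\section{Finiteness over the Hecke algebra}\label{sec-hecke}

In this section we prove Theorem \ref{thm-hecke}. Let $u$ be as in that theorem. Let $l$ be its degree, $\mc O_u$ its completed local ring, $F_u$ the fraction field, $\varpi$ a uniformizer and $K=G(\mc O_u)$.

\subsection{The Rees module}

\sssec{}\label{def-Y}
A shtuka over an $\ov x$-scheme $S$ consists of a $G$-bundle $\mc G$ on $X\times S$, trivialized on $N\times S$, and an isomorphism $\phi$ from $\mc G$ to $\ta\mc G:=(\on{Id}_X\times\on{Frob}_S)^*\mc G$ away from the paws $x_i$, compatible with the trivializations. We require $\phi$ to be bounded by a finite union $\Gr_{G,\Sigma}$ of Schubert varieties which contains the support of the Satake sheaf of $W$. Let $\Cht_G$ be the resulting Deligne--Mumford stack over $\ov x$.

As in \cite{integral}, fix a lattice $\Xi$ in the adelic points of the center $Z_G$. It acts freely, with finitely many orbits, on the set of degrees of $G$-bundles, viewed as rational coweights of $Z_G$. Put $Y=\Cht_G/\Xi$, and let $\mc F$ be the pullback to $Y$ of the Satake sheaf of $W$. We omit $\mc F$ and its pullbacks from the notation for cohomology.

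For \emph{any} $\mu\in\fa$, let $Y^{\le\mu}$ and $Y^{=\mu}$ be the loci where $\mu(\mc G)\le\mu$ and $\mu(\mc G)=\mu$. For dominant $\mu$, the substack $Y^{\le\mu}$ is open and of finite type (\cite{var}, \cite[Section 2]{laf}). This remains true for all $\mu$, since $Y^{\le\mu}$ is the finite union of the $Y^{\le\kappa}$ with $\kappa\in\Lambda$ dominant and $\kappa\le\mu$. It is empty unless $\mu\geq0$. We have
\[
H_G^{\le\mu}=H^j_c(Y^{\le\mu}),\qquad H_G=\varinjlim_{\mu\in\Lambda}H_G^{\le\mu}.
\]

\sssec{}\label{stable}
For a geometric point of $Y$, we have $\mu(\ta\mc G)=\mu(\mc G)$, and the size of $\phi$ lies in a fixed finite set. So if $\mu(\mc G)$ is $\alpha$-deep, Lemma \ref{lem-modif}(b) shows that the canonical $P_\alpha$-reduction $\mc P$ is \emph{$\phi$-stable}, that is, $\phi(\mc P)=\ta\mc P$.

\sssec{}\label{hecke}
We recall the Hecke correspondences \cite[2.20, 4.4]{laf}. For a dominant coweight $\lambda$ of $G$, let $\Hk_\lambda$ classify, modulo $\Xi$, two shtukas $y,y'$ with an isomorphism outside $u$ which has relative position $\lambda$ at the points over $u$. The two projections $\pr_1,\pr_2:\Hk_\lambda\to Y$ are finite \'etale. Since $u$ is disjoint from the paws, there is a canonical isomorphism $\pr_1^*\mc F\simeq\pr_2^*\mc F$, compatible with composition. The operators $T_\lambda=\on{Tr}_{\pr_2}\circ\pr_1^*$ are those by which the characteristic functions of the double cosets act on $H_G$. By Lemma \ref{lem-modif}(a),
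\begin{equation}\label{eq-incl}
\pr_1^{-1}(Y^{\le\mu})\subset\pr_2^{-1}(Y^{\le\mu+l\lambda}).
\end{equation}

For each $\alpha\in\Gamma_G$, fix a coweight $\omega_\alpha$ of $G$ which is positive on $\alpha$ and zero on the other simple roots. Put $T_\alpha=T_{\omega_\alpha}$.

\sssec{}\label{def-A}
For a pair $V'\subset V$ of open substacks of finite type, consider $H^j_c(V\sm V')$. This group is covariant for inclusions of pairs: one restricts to a closed substack and then extends by zero. These maps commute with pullback and trace along finite \'etale morphisms. For $J\subset\Gamma_G$, put
\[
A_J=\bigoplus_{\mu\in\Lambda}H^j_c(Y^\mu_J),\qquad Y_J^\mu=Y^{\le\mu}\sm\bigcup_{\alpha\in J}Y^{\le\mu-\check\alpha/r}.
\]
The two extreme cases are
\[
A_\emptyset=\bigoplus_{\mu\in\Lambda} H_G^{\le\mu},\qquad A_{\Gamma_G}=\bigoplus_{\mu\in\Lambda} H^j_c(Y^{=\mu}).
\]
Inclusion of pairs defines an endomorphism $t_\alpha$ of $A_J$ of degree $\check\alpha/r$. We also have an endomorphism $T_\alpha$ of degree $l\omega_\alpha$: pull back by $\pr_1$, apply the inclusion of pairs given by (\ref{eq-incl}), and take the trace along $\pr_2$.

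These endomorphisms commute. This is formal except for two operators $T_\alpha$ and $T_{\alpha'}$. Their composite correspondence is a disjoint union of finite \'etale coverings of the $\Hk_\lambda$ with $\lambda\le\omega_\alpha+\omega_{\alpha'}$. The degrees $c_\lambda$ of these coverings are the structure constants of the Hecke algebra, which is commutative. By \ref{sheaves}(b), both composites are therefore induced by $\sum_\lambda c_\lambda T_\lambda$.

Thus each $A_J$ is a graded module over the Noetherian ring
\[
R=\Oe[\,t_\alpha,T_\alpha:\alpha\in\Gamma_G\,].
\]

\begin{prop}\label{prop-rees}
For every $J\subset\Gamma_G$, the $R$-module $A_J$ is of finite type.
\end{prop}

We prove this in \ref{ssec-rees}, after treating a single stratum.

\subsection{Hecke correspondences between deep strata}

\begin{prop}\label{prop-key}
For $\alpha$-deep $\mu\in\Lambda$, the map
\[
T_\alpha:H^j_c(Y^{=\mu})\to H^j_c(Y^{=\mu+l\omega_\alpha})
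\]
is surjective.
\end{prop}

\begin{proof}
Write $P=MU$ for $P_\alpha$, and put $\omega=\omega_\alpha$, $\mu'=\mu+l\omega$ and $z=\omega(\varpi)^{-1}$. Let
\[
C=\pr_1^{-1}(Y^{=\mu})\cap\pr_2^{-1}(Y^{=\mu'})\subset\Hk_\omega.
\]
By (\ref{eq-incl}), $C$ is closed in $\pr_1^{-1}(Y^{=\mu})$ and open in $\pr_2^{-1}(Y^{=\mu'})$. The map $T_\alpha$ is the pullback along the finite morphism $C\to Y^{=\mu}$, followed by the trace along the \'etale morphism $C\to Y^{=\mu'}$. We count the points in the geometric fibers of these two morphisms.

Let $(y,y')$ be a geometric point of $\Hk_\omega$ with $y\in Y^{=\mu}$ or $y'\in Y^{=\mu'}$. Let $\mc G,\mc G'$ be its bundles. By Lemma \ref{lem-modif} and \ref{stable}, their canonical $P$-reductions $\mc P,\mc P'$ are $\phi$-stable and agree outside $u$. Since $P$ is connected, Lang's theorem gives trivializations of $\mc P$ and $\mc P'$ on the formal neighborhood of $u$ in which $\phi$ is the identity. Each is unique up to $P(\mc O_u)$. They differ by an element $g\in P(F_u)\cap KzK$. We claim that
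\begin{equation}\label{eq-claim}
\mu(\mc G')=\mu(\mc G)+l\omega\quad\Longleftrightarrow\quad g\in P(\mc O_u)\,z\,P(\mc O_u).
\end{equation}

Suppose that the right side holds. As $z$ is central in $M$, the Levi bundle of $\mc P'$ is the twist of that of $\mc P$ by the central torsor $\omega(\mc O_X(u))$. The left side follows by \ref{levi}.

Suppose that the left side holds. By the Iwasawa decomposition, we have $g\in U_B(F_u)\kappa(\varpi)^{-1}P(\mc O_u)$ for some coweight $\kappa$. Then
\[
l\,d_\alpha(\kappa)=\deg\mc P'-\deg\mc P=l\,d_\alpha(\omega).
\]
By \ref{cartan}, $\kappa$ is in the convex hull of the Weyl orbit of $\omega$. Every element of this orbit other than $\omega$ is $\le s_\alpha\omega$, so has a strictly smaller value of $d_\alpha$. Hence $\kappa=\omega$. By \ref{cartan} again, $g\in zK\cap P(F_u)=zP(\mc O_u)$. This proves (\ref{eq-claim}).

The trivialization of $\mc P$ identifies $\pr_1^{-1}(y)$ with $KzK/K$, and that of $\mc P'$ identifies $\pr_2^{-1}(y')$ with $Kz^{-1}K/K$. Both are subsets of $G(F_u)/K=P(F_u)/P(\mc O_u)$. By (\ref{eq-claim}), the fibers of $C$ over $Y^{=\mu}$ and over $Y^{=\mu'}$ are respectively
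\[
P(\mc O_u)zP(\mc O_u)/P(\mc O_u)\qquad\text{and}\qquad P(\mc O_u)z^{-1}P(\mc O_u)/P(\mc O_u).
\]
Now $z$ centralizes $M$, and $z^{-1}U(\mc O_u)z\subset U(\mc O_u)$. So the first set is a point. The second is $U(\mc O_u)/z^{-1}U(\mc O_u)z$, which has $q^{l\langle\omega,\chi_\alpha\rangle}$ elements.

By \ref{sheaves}(a), the pullback along $C\to Y^{=\mu}$ is an isomorphism. An open substack of a finite \'etale covering whose geometric fibers have constant cardinality is also closed, as one sees after splitting the covering. So $C\to Y^{=\mu'}$ is finite \'etale, of degree a power of $q$. By \ref{sheaves}(b), its trace is surjective.
\end{proof}

\subsection{Finiteness of the Rees module and consequences}\label{ssec-rees}

\begin{proof}[Proof of Proposition \ref{prop-rees}]
The module $A_{\Gamma_G}$ is concentrated in dominant degrees. For all but finitely many dominant $\mu\in\Lambda$, there is an $\alpha$ such that Proposition \ref{prop-key} applies to $\mu-l\omega_\alpha$. We have $|\omega_\alpha|>0$. By induction on $|\mu|$, the components in the finitely many remaining degrees generate $A_{\Gamma_G}$. Each of them is of finite type over $\Oe$.

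Now let $\alpha\notin J$, and suppose that $A_{J\cup\{\alpha\}}$ is of finite type. The substack $Y_J^{\mu-\check\alpha/r}$ is open in $Y^\mu_J$, with complement $Y^\mu_{J\cup\{\alpha\}}$. This gives an exact sequence of $R$-modules
\[
A_J\xrightarrow{\ t_\alpha\ }A_J\longrightarrow A_{J\cup\{\alpha\}}.
\]
As $R$ is Noetherian, $A_J/t_\alpha A_J$ is of finite type. Since $A_J$ is concentrated in degrees $\mu\geq0$, homogeneous lifts of its generators generate $A_J$, by induction on $d_\alpha(\mu)$. We conclude by descending induction on $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hecke}]
We have $H_G=A_\emptyset/\sum_\alpha(t_\alpha-1)A_\emptyset$. So $H_G$ is of finite type over $\Oe[T_\alpha:\alpha\in\Gamma_G]$, which acts through the Hecke algebra.
\end{proof}

\begin{cor}\label{cor-AR}
There exists $\beta\in\sum_{\alpha}\N\check\alpha$ such that, for all $\mu\in\fa$,
\[
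\Ker(H_G^{\le\mu}\to H_G)=\Ker(H_G^{\le\mu}\to H_G^{\le\mu+\beta}).
\]
\end{cor}

\begin{proof}
The kernels on the left, for $\mu\in\Lambda$, form a graded $R$-submodule of $A_\emptyset$. It has finitely many homogeneous generators, each killed by a monomial in the $t_\alpha$. So a single monomial kills it, and we may take its exponents divisible by $r$. Let $\beta$ be the degree of this monomial. For general $\mu$, round each $d_\alpha(\mu)$ down to $\frac1r\Z$. This changes neither $Y^{\le\mu}$ nor $Y^{\le\mu+\beta}$.
\end{proof}

\begin{rem}
The same argument applies to the $\ell$-power torsion submodule of $A_\emptyset$. It shows that one power of $\ell$ kills the torsion of all the $H_G^{\le\mu}$, and hence that of $H_G$.
\end{rem}

\section{Finiteness of the cuspidal part}\label{sec-cusp}

In this section $\ov x$ is admissible, and we prove Theorem \ref{thm-cusp}. We only need the maximal parabolic subgroups. When $\alpha\in\Gamma_G$ is given, we write $P=MU$ for $P_\alpha$.

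\subsection{Reminder of the constant term morphisms}

This subsection recalls the definition given in \cite[Section 2]{integral} and \cite[Section 3]{cusp}.

\sssec{}\label{def-YP}
Let $\Cht_P$ and $\Cht_M$ be the stacks of $P$-shtukas and $M$-shtukas over $\ov x$ with level $N$. The bound for $P$ is the inverse image $\Gr_{P,\Sigma}$ of $\Gr_{G,\Sigma}$. The bound for $M$ is a finite union $\Gr_{M,\Sigma}$ of Schubert varieties. It contains the image of $\Gr_{P,\Sigma}$ and the support of the Satake sheaf of $W|_{\wh M^I}$. We denote the pullbacks of this sheaf by $\mc F_M$.

Let $Y_P$ and $Y_M$ be obtained from $\Cht_P/\Xi$ and $\Cht_M/\Xi$ by induction from $P(\mc O_N)$ to $G(\mc O_N)$. They are disjoint unions of copies of these stacks, indexed by the cosets. We have
\[
Y\xleftarrow{\ \iota\ }Y_P\xrightarrow{\ \pi\ }Y_M,
\]
and $Y_P$ classifies the points of $Y$ with a $\phi$-stable $P$-reduction.

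For $\mu\in\fa$ and $\nu\in\Q$, define $Y_P^{\le\mu,\nu}$ by the conditions $\mu(\mc G)\le\mu$ and $\deg\mc P=\nu$. Define $Y_M^{\le\mu,\nu}$ by the conditions $\mu(\mc M)\le\mu$ and $\deg\mc M=\nu$. Both are of finite type, and are empty unless $\nu\in\frac1r\Z$. The first is open in the inverse image of the second. As $\ov x$ is admissible, $\iota:Y_P^{\le\mu,\nu}\to Y^{\le\mu}$ is schematic and proper \cite[Proposition 5.7]{var}.

\sssec{}\label{def-theta}
Let $D=d\sum_i x_i$ with $d$ large. Let $P_D$ and $M_D$ be the groups of maps from $D$ to $P$ and $M$. The positive loop groups act on $\Gr_{P,\Sigma}$ and $\Gr_{M,\Sigma}$ through these quotients. The morphism $\Cht_P\to\Cht_M$ factors as
\[
\Cht_P\xrightarrow{\ \pi_D\ }\wt{\Cht}_M:=\Cht_M\times_{[M_D\backslash\Gr_{M,\Sigma}]}[P_D\backslash\Gr_{P,\Sigma}]\xrightarrow{\ \wt\pi\ }\Cht_M,
\]
where $\pi_D$ is smooth of relative dimension $m=\deg D\cdot\dim U$.

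Let $\mc S$ be the pullback to $\wt{\Cht}_M$ of the Satake sheaf of $W$ for $G$, so that $\iota^*\mc F=\pi_D^*\mc S$. The geometric Satake equivalence identifies $\wt\pi_!\mc S[-2m](-m)$ with $\mc F_M$. Apply $\wt\pi_!$ to the trace map
\begin{equation}\label{eq-trace}
(\pi_D)_!\pi_D^*\mc S\to\mc S[-2m](-m).
\end{equation}
Passing to the quotient by $\Xi$ and to the union of the copies, we obtain a morphism $\theta:\pi_!\iota^*\mc F\to\mc F_M$ on $Y_M$.

\sssec{}\label{def-CT}
Put $H_M^{\le\mu,\nu}=H^j_c(Y_M^{\le\mu,\nu},\mc F_M)$ and $H_M^\nu=\varinjlim_\mu H_M^{\le\mu,\nu}$. The constant term morphism
\[
C_P^{\le\mu,\nu}:H_G^{\le\mu}\to H_M^{\le\mu,\nu}
\]
is the pullback to $Y_P^{\le\mu,\nu}$, followed by extension by zero to $\pi^{-1}(Y_M^{\le\mu,\nu})$ and by $\theta$. It is compatible with increasing $\mu$. The only property of a cuspidal class that we use is that its image in $H_M^\nu$ is zero for every $\alpha$ and every $\nu$.

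\subsection{Proof of Theorem \ref{thm-cusp}}

We combine two statements. The first comes from Section \ref{sec-hecke}, and the second is proved in \ref{ssec-slab}.

\begin{lem}\label{lem-AR-M}
There exists $\beta_\alpha\in\sum_{\alpha'\neq\alpha}\N\check\alpha'$ such that, for all $\mu$ and $\nu$,
\[
\Ker(H_M^{\le\mu,\nu}\to H_M^\nu)=\Ker(H_M^{\le\mu,\nu}\to H_M^{\le\mu+\beta_\alpha,\nu}).
\]
\end{lem}

\begin{proof}
Let $\beta_\alpha$ be given by Corollary \ref{cor-AR} for the group $M$, the representation $W|_{\wh M^I}$ and a lattice $\Xi_M$ for $M$. The stack of $M$-shtukas of a fixed degree (a rational coweight of $Z_M$) is open and closed in $\Cht_M/\Xi_M$. So the corollary holds for each of these stacks, with the same $\beta_\alpha$. The locus $\deg\mc M=\nu$ in $Y_M$ is a finite disjoint union of them.

If $\nu>d_\alpha(\mu)$, then $H_M^{\le\mu,\nu}=0$. Otherwise, the condition $\mu(\mc M)\le\mu$ on this locus is the truncation for $M$ by the image of $\mu-(d_\alpha(\mu)-\nu)\check\alpha$ in the rational coweights of $M^{\on{ad}}$. Adding $\beta_\alpha$ to $\mu$ adds $\beta_\alpha$ to this image.
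\end{proof}

\begin{prop}\label{prop-slab}
Fix $s\in\N$, and let $\mu\in\Lambda$ be $\alpha$-deep. If $a\in H_G^{\le\mu}$ satisfies $C_P^{\le\mu,\nu}(a)=0$ for all $\nu$, then $a$ comes from $H_G^{\le\mu-s\check\alpha}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm-cusp}]
Fix an integer $s$ greater than all the $|\beta_\alpha|$. Choose $c\in\N$ such that, for every $\alpha$, Proposition \ref{prop-slab} applies to $\mu+\beta_\alpha$ whenever $\langle\mu,\alpha\rangle>c$.

Take a nonzero cuspidal class. Represent it by $a\in H_G^{\le\mu}$, with $\mu\in\Lambda$ and $|\mu|$ minimal. The minimum exists because any such $\mu$ is $\geq0$.

Suppose that $\langle\mu,\alpha\rangle>c$ for some $\alpha$. Each $C_P^{\le\mu,\nu}(a)$ vanishes in $H^\nu_M$. By Lemma \ref{lem-AR-M}, the image of $a$ in $H_G^{\le\mu+\beta_\alpha}$ is killed by $C_P^{\le\mu+\beta_\alpha,\nu}$ for all $\nu$. By Proposition \ref{prop-slab}, it comes from $H_G^{\le\mu+\beta_\alpha-s\check\alpha}$. But $|\mu+\beta_\alpha-s\check\alpha|<|\mu|$, which contradicts minimality.

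Hence $c\check\rho-\mu$ is dominant, and so $\mu\le c\check\rho$. Thus $H_G^{\on{cusp}}$ is contained in the image of $H_G^{\le c\check\rho}$, which is of finite type over the Noetherian ring $\Oe$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-slab}}\label{ssec-slab}

\begin{lem}\label{lem-BA}
Fix $e\in\N$. Let $k$ be algebraically closed, and let $\Delta\subset X_k$ be an effective divisor of degree $\le e$. Let $\mc M$ be an $M$-bundle on $X_k$, trivialized on $\Delta$, such that $\mu(\mc M)$ is $\alpha$-deep. Then the stack of lifts of $\mc M$ and of its trivialization to $P$ is the classifying stack of a smooth connected unipotent $k$-group.
\end{lem}

\begin{proof}
The inclusion $M\subset P$ provides one lift. Its sheaf of automorphisms $\mc U$ consists of the sections of $U_{\mc M}$ which are trivial on $\Delta$. So the stack classifies $\mc U$-torsors.

Filter $U$ according to the coefficient of $\alpha$ in its roots. The graded pieces $V_n$ are linear representations of $M$ \cite[XXVI, 2.1]{sga3}. This gives a filtration of $\mc U$ by normal subgroups, with graded pieces the vector bundles $\mc V_n=(V_n)_{\mc M}(-\Delta)$.

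By Lemma \ref{lem-gap}(a) for $M$, the bundle $\mc M$ has a Borel reduction whose slope $\beta\in\fa$ is at bounded distance from $\mu(\mc M)$. It filters $\mc V_n$ by line bundles of degrees $\langle\beta,\gamma\rangle-\deg\Delta$, for roots $\gamma$ of $U$. As $\mu(\mc M)$ is dominant, we have $\langle\mu(\mc M),\gamma\rangle\geq\langle\mu(\mc M),\alpha\rangle$. So all these degrees exceed $2g_X-2$, and $H^1(X_S,\mc V_n)=0$ for every affine $k$-scheme $S$.

By d\'evissage, every $\mc U$-torsor on $X_S$ is trivial, and the functor $S\mapsto\mc U(X_S)$ is a successive extension of the vector groups $H^0(X_k,\mc V_n)$.
\end{proof}

\begin{lem}\label{lem-theta}
The morphism $\theta$ is an isomorphism at the points of $Y_M$ where $\mu(\mc M)$ is $\alpha$-deep.
\end{lem}

\begin{proof}
We show that (\ref{eq-trace}) is an isomorphism above these points. By base change and the projection formula, it is enough to prove that
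\begin{equation}\label{eq-fiber}
\on{Tr}:R\Gamma_c(\Phi,\Oe)[2m](m)\to\Oe
\end{equation}
is an isomorphism for each geometric fiber $\Phi$ of $\pi_D$ above them.

A $k$-point of $\wt{\Cht}_M$ is given by an $M$-shtuka $(\mc M,\phi)$, a trivialization of $\ta\mc M$ on $D$, and a point $g\in\Gr_{P,\Sigma}(k)$ which lifts the point of $\Gr_{M,\Sigma}$ defined by $\phi$. Let $\mc X_1$ be the stack of lifts to $P$ of $\ta\mc M$ with its trivialization on $N+D$. Let $\mc X_2$ be the analogous stack with $N$ in place of $N+D$.

There are two morphisms $f_1,f_2:\mc X_1\to\mc X_2$ of $k$-stacks. The morphism $f_1$ forgets the trivialization on $D$. To define $f_2$, use the trivialization on $D$ to modify $\mc P'\in\mc X_1$ by $g$. The result is a lift $\mc P$ of $\mc M$, trivialized on $N$, with a modification $\mc P\dashrightarrow\mc P'$. We set $f_2(\mc P')=\ta\mc P$. To make $\mc P\dashrightarrow\mc P'$ a shtuka lifting $(\mc M,\phi)$ is to identify $\mc P'$ with $\ta\mc P$ in $\mc X_2$. So $\Phi$ classifies the objects $\mc P'\in\mc X_1$ together with an isomorphism $f_1(\mc P')\simeq f_2(\mc P')$.

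By Lemma \ref{lem-BA}, $\mc X_1$ and $\mc X_2$ are the classifying stacks of smooth connected unipotent groups $U_1$ and $U_2$. So $f_1$ and $f_2$ come from homomorphisms $U_1\to U_2$, and
\[
\Phi\simeq[U_1\backslash U_2],\qquad h\cdot v=f_2(h)\,v\,f_1(h)^{-1}.
\]
As varieties, $U_1$ and $U_2$ are affine spaces. Hence the trace maps of the $U_1$-torsor $U_2\to\Phi$ and of $U_2\to\on{Spec}k$ are isomorphisms. Since trace maps are compatible with composition, (\ref{eq-fiber}) is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-slab}]
Put
\[
Z=Y^{\le\mu}\sm Y^{\le\mu-s\check\alpha},\qquad Z_P=\bigsqcup_\nu Y_P^{\le\mu,\nu},\qquad Z_M=\bigsqcup_\nu Y_M^{\le\mu,\nu},
\]
where $\nu$ runs through the finitely many elements of $\frac1r\Z$ with $d_\alpha(\mu)-s<\nu\le d_\alpha(\mu)$. If $\kappa\le\mu$ and $d_\alpha(\kappa)>d_\alpha(\mu)-s$, then $\langle\kappa,\alpha\rangle>\langle\mu,\alpha\rangle-2s$, because $\langle\check\alpha',\alpha\rangle\le0$ for $\alpha'\neq\alpha$. So $\mu(\mc G)$ is $\alpha$-deep on $Z$, and $\mu(\mc M)$ is $\alpha$-deep on $Z_M$.

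Since $\deg\mc P\le d_\alpha(\mu(\mc G))$, the proper morphism $\iota$ sends $Z_P$ to $Z$. A geometric fiber of $Z_P\to Z$ consists of the $\phi$-stable $P$-reductions of degree $>d_\alpha(\mu)-s$. The canonical $P$-reduction is one of them, by \ref{stable}. There is no other, by Lemma \ref{lem-gap}(b). By \ref{sheaves}(a), $\iota^*:H^j_c(Z)\to H^j_c(Z_P)$ is an isomorphism.

By \ref{levi}, a point of $\pi^{-1}(Z_M)$ satisfies $\mu(\mc G)=\mu(\mc M)\le\mu$. So $\pi^{-1}(Z_M)=Z_P$. By Lemma \ref{lem-theta}, $\theta$ induces an isomorphism $H^j_c(Z_P)\to H^j_c(Z_M,\mc F_M)$.

By definition, $\bigoplus_\nu C_P^{\le\mu,\nu}$ is the composite
\[
H_G^{\le\mu}\longrightarrow H^j_c(Z)\xrightarrow{\ \sim\ }H^j_c(Z_P)\xrightarrow{\ \sim\ }H^j_c(Z_M,\mc F_M).
\]
Hence $a$ restricts to zero on $Z$. The exact sequence $H_G^{\le\mu-s\check\alpha}\to H_G^{\le\mu}\to H^j_c(Z)$ gives the proposition.
\end{proof}

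\begin{thebibliography}{Xue20b}

\bibitem[Beh95]{beh} K.~Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).

\bibitem[BT72]{bt} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[DG15]{dg} V.~Drinfeld, D.~Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Camb. J. Math. 3 (2015).

\bibitem[DS95]{ds} V.~Drinfeld, C.~Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. 2 (1995).

\bibitem[Har69]{har69} G.~Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969).

\bibitem[Har74]{har74} G.~Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).

\bibitem[Kat73]{katz} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973.

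\bibitem[Laf18]{laf} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018).

\bibitem[LO08]{lo} Y.~Laszlo, M.~Olsson, \emph{The six operations for sheaves on Artin stacks II: adic coefficients}, Publ. Math. IH\'ES 107 (2008).

\bibitem[Sch15]{sch} S.~Schieder, \emph{The Harder--Narasimhan stratification of the moduli stack of $G$-bundles via Drinfeld's compactifications}, Selecta Math. 21 (2015); numbering as in arXiv:1212.6814.

\bibitem[SGA3]{sga3} M.~Demazure, A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[Var04]{var} Y.~Varshavsky, \emph{Moduli spaces of principal $F$-bundles}, Selecta Math. 10 (2004).

\bibitem[Xue20a]{cusp} C.~Xue, \emph{Cuspidal cohomology of stacks of shtukas}, Compos. Math. 156 (2020); arXiv:1802.01362.

\bibitem[Xue20b]{filt} C.~Xue, \emph{Finiteness of cohomology groups of stacks of shtukas as modules over Hecke algebras, and applications}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020), Article 6.

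\bibitem[Xue20c]{integral} C.~Xue, \emph{Cohomology with integral coefficients of stacks of shtukas}, arXiv:2001.05805.

\bibitem[YZ17]{yz} Z.~Yun, W.~Zhang, \emph{Shtukas and the Taylor expansion of $L$-functions}, Ann. of Math. 186 (2017).

\end{thebibliography}

\end{document}
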